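\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Infinite sequences of flips with one non-lc point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that termination of flips fails in the generality in which the cone and contraction theorem holds. We construct a $\mathbb Q$-factorial projective threefold with big canonical divisor and only one singular point such that every minimal model program on it is an infinite sequence of flips. Each model in the sequence is kawamata log terminal outside one point. We also give examples on kawamata log terminal threefolds, with boundaries arbitrarily close to the log canonical threshold.
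\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a normal projective variety and let $\Delta$ be an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. Through the theory of quasi-log schemes, Ambro and Fujino proved a cone and contraction theorem for $(X,\Delta)$ with no restriction on its singularities (see \cite{ambro} and \cite[Theorem 1.1]{fujino-fund}). When the non-lc locus $\Nlc(X,\Delta)$ is a finite set, the statement is the same as for kawamata log terminal pairs (see also \cite{kollar-bug}). In particular, every negative extremal ray can be contracted. Non-lc pairs occur even in problems about mild singularities. For example, Fujino's subadjunction theorem \cite[Theorem 1.1]{fujino-sub} produces them from quasi-log canonical pairs, and his results on extremal rational curves and Mori hyperbolicity rest on their cone theorem.

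The purpose of the cone theorem is to run the minimal model program. We therefore ask whether the program succeeds in this generality. It does for $\mathbb Q$-factorial surfaces with any boundary (see \cite{fujino-surface}). In dimension three, log canonical flips terminate (see \cite{kawamata} and \cite{shokurov}). Suppose that a threefold has one bad point, that all the required flips exist, and that the non-lc locus remains one point at every stage. Must the program stop? Our main result says that it need not.

\begin{thm}[Non-termination of flips]\label{thm1.1}
There exist a $\mathbb Q$-factorial projective threefold $X_0$ with exactly one singular point and an infinite sequence of flips
$$
X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
$$
with respect to the canonical divisor, with the following properties.
\begin{itemize}
\item[(i)] Every $X_n$ is projective and $\mathbb Q$-factorial, and has at most three singular points. One of them, $p_n$, is not log canonical. The others are cyclic quotient singularities.
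\item[(ii)] The divisor $K_{X_0}$ is big. The ring $\bigoplus_{m\geq 0}H^0(X_0,mK_{X_0})$ is finitely generated, and its $\Proj$ has log canonical singularities.
\item[(iii)] Every step of every minimal model program starting from $X_0$ exists and is a flip, and no such program terminates. Moreover, $X_0$ has no $\mathbb Q$-factorial minimal model.
\end{itemize}
\end{thm}

The singularities are explicit.

\begin{rem}\label{rem1.2}
Give $x,y,z,w$ the weights $1,1,3,6$, and let $g(x,y,z)$ be a very general weighted homogeneous polynomial of degree $12$. Then $p_n$ is analytically the quotient of the double point $(w^2=g)\subset\mathbb A^4$ by the cyclic group of order $6n^2+4$ acting with these weights. The other two possible singular points have type $\frac1l(1,1,-3)$ with $l=6n(n\pm1)+1$. There is a fixed prime divisor over all the $X_n$ whose discrepancy with respect to $X_n$ is
$$
-1-\frac{1}{6n^2+4}.
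$$
Thus the program improves this discrepancy forever without reaching the log canonical value $-1$.
\end{rem}

If we allow a boundary, then the varieties themselves can be kawamata log terminal, and the failure of log canonicity can be as small as we like.

\begin{thm}[Non-termination just beyond the log canonical threshold]\label{thm1.3}
There exist $\mathbb Q$-factorial kawamata log terminal projective threefolds $X_n$, small birational maps $X_0\dashrightarrow X_1\dashrightarrow\cdots$, and an effective $\mathbb Q$-divisor $\Theta$ on $X_0$ such that every $(X_n,\Theta)$ is log canonical and the following hold for every rational number $t$ with $1<t<2$.
\begin{itemize}
\item[(i)] The pair $(X_n,t\Theta)$ is kawamata log terminal outside one point.
\item[(ii)] The map $X_n\dashrightarrow X_{n+1}$ is a $(K_{X_n}+t\Theta)$-flip for every $n\geq 0$.
\item[(iii)] The divisor $K_{X_0}+t\Theta$ is big, and every minimal model program for $(X_0,t\Theta)$ is an infinite sequence of flips.
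\end{itemize}
\end{thm}

On a kawamata log terminal threefold, a sequence of flops directed by an effective $\mathbb Q$-Cartier divisor is finite, since it is a sequence of kawamata log terminal flips. The same construction shows that one log canonical point is enough to break this.

\begin{thm}[Non-termination of log canonical flops]\label{thm1.4}
There exist an affine cone $Z$ over a smooth K3 surface, a prime divisor $F$ on $Z$, and pairwise non-isomorphic small projective $\mathbb Q$-factorial modifications $Z_n\to Z$, $n\geq 0$, such that $Z_0\dashrightarrow Z_1\dashrightarrow\cdots$ is an infinite sequence of $F$-flops. Every $Z_n$ is log canonical, has isolated singularities, and satisfies $K_{Z_n}\sim 0$.
\end{thm}

\begin{rem}\label{rem1.5}
These theorems do not decide the termination conjecture for log canonical pairs. They show that its hypothesis cannot be relaxed at even one point. Taking products with smooth projective varieties gives infinite sequences of flips in every dimension at least three, with non-lc locus of codimension three.
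\end{rem}

The closest earlier work is due to Hashizume \cite{hashizume}. He constructs a minimal model program for normal pairs whose non-nef locus is disjoint from the non-lc locus. He also shows by examples that, for general normal pairs, a step of the program or a minimal model may fail to exist. In our examples each flipping curve meets the non-lc locus in one point, and all steps exist. We know of no earlier infinite sequence of flips for a normal pair with finite non-lc locus. Arbitrarily long finite sequences of flips, for varying log canonical pairs, appear in \cite{long}.

The ingredients of our construction are classical. The use of ruled varieties and cones to transfer the geometry of divisors on a surface to a threefold is due to Cutkosky \cite{cutkosky1,cutkosky2}. Koll\'ar used cones to study log canonical flops (see \cite[Section 7]{fujino-remarks}). Recently, Li and Li \cite[Section 5]{li-li} used the sections of a rational elliptic surface to find a threefold with infinitely many log canonical models for varying boundaries.

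Here is the idea. We take an elliptic surface $B$ of Picard number three with sections $P_n$, $n\in\mathbb Z$, such that consecutive sections are disjoint. The class group of a cone $Z$ over $B$ has rank two. Each pair $P_n,P_{n+1}$ gives a small $\mathbb Q$-factorial modification $Z_n$ of $Z$. The nef cones of the $Z_n$ form an infinite fan, which accumulates at the class $F$ of the cone over a fiber. If $K_B$ is a positive multiple of a fiber, then $K_Z$ is a positive multiple of $F$. The two-ray game for $K_Z$ then has to cross infinitely many walls.

\medskip

The paper is arranged as follows. Section \ref{sec2} fixes definitions and states two Lefschetz-type theorems. In Section \ref{sec3}, we construct the elliptic surfaces. Section \ref{sec4} is the core of the paper: there we construct the threefolds $Z_n$ and describe their singularities. In Section \ref{sec5}, we connect them by flips and prove Theorem \ref{thm1.4}. In Section \ref{sec6}, we pass to projective varieties and prove Theorems \ref{thm1.1} and \ref{thm1.3}.

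\begin{conventions}
The base field is $\mathbb C$. Our terminology follows \cite{kollar-mori} and \cite{fujino-fund}. In particular, $a(E,X,\Delta)$ is the discrepancy, so that log canonicity means $a(E,X,\Delta)\geq-1$ for every $E$. We abbreviate log canonical and kawamata log terminal to lc and klt. A divisor and its strict transform under a small birational map are denoted by the same letter.
\end{conventions}

\section{Preliminaries}\label{sec2}

\begin{defn}[Flips and flops]\label{def2.1}
Let $D$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a normal variety $X$. A {\em $D$-flip} is a diagram $X\to V\leftarrow X^+$ of small projective birational morphisms of normal varieties such that $\rho(X/V)=1$, the divisor $-D$ on $X$ is ample over $V$, and the divisor $D$ on $X^+$ is $\mathbb Q$-Cartier and ample over $V$. It is a {\em $D$-flop} if, in addition, $K_X$ is numerically trivial over $V$. A {\em flip} of a pair $(X,\Delta)$ is a $(K_X+\Delta)$-flip.
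\end{defn}

\begin{defn}[Minimal models]\label{def2.2}
A {\em $\mathbb Q$-factorial minimal model} of a projective pair $(X,\Delta)$ is a birational contraction $\psi\colon X\dashrightarrow X'$ to a normal $\mathbb Q$-factorial projective variety such that $K_{X'}+\psi_*\Delta$ is nef and $a(E,X,\Delta)<a(E,X',\psi_*\Delta)$ for every $\psi$-exceptional prime divisor $E$ on $X$.
\end{defn}

For a $\mathbb Q$-divisor $D$ on a normal variety $Z$, we put
$$
Z(D):=\Proj_Z\bigoplus_{m\geq0}\mathcal O_Z(\lfloor mD\rfloor)
$$
whenever the algebra is finitely generated.

\begin{rem}\label{rem2.3}
Let $X\to Z$ be a small projective birational morphism of normal varieties. The direct image of $\mathcal O_X(\lfloor mD\rfloor)$ is $\mathcal O_Z(\lfloor mD\rfloor)$. Hence, if $D$ is $\mathbb Q$-Cartier on $X$ and semi-ample over $Z$, then $Z(D)$ exists and is the target of the contraction of $X$ defined by $D$. In particular, a flip is determined by its flipping contraction. The formation of $Z(D)$ commutes with \'etale base change.
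\end{rem}

The next two theorems are needed only to control class groups.

\begin{thm}[{\cite[Section 3]{bruzzo-grassi}}]\label{thm2.4}
Let $\mathbb P$ be a projective simplicial toric threefold with anticanonical class $\beta_0$, and let $\beta$ be an ample Cartier class. Let $S$ be a very general quasi-smooth surface of class $\beta$, with Jacobian ring $J$. If the multiplication map $J_\beta\otimes J_{\beta-\beta_0}\to J_{2\beta-\beta_0}$ is surjective, then $\rho(S)=\rho(\mathbb P)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{ravindra-srinivas}}]\label{thm2.5}
Let $M$ be a normal projective variety of dimension at least four, and let $M'$ be a general member of a basepoint-free ample linear system on $M$. Then the restriction map $\Cl(M)\to\Cl(M')$ is an isomorphism.
\end{thm}

\section{Elliptic surfaces of Picard number three}\label{sec3}

We fix a positive integer $r$. Theorems \ref{thm1.1}, \ref{thm1.3}, and \ref{thm1.4} will use $r=3$, $r=1$, and $r=2$, respectively.

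Give $x,y,z,w$ the weights $1,1,r,2r$. We choose a weighted homogeneous polynomial $g(x,y,z)=z^4+\cdots$ of degree $4r$ as follows.
\begin{itemize}
\item If $r\geq2$, then $g$ is very general.
\item If $r=1$, then $(g=0)\subset\mathbb P^2$ is the union of a cuspidal cubic and its tangent line at the cusp, placed so that it misses $(0:0:1)$. This quartic has one singular point, which is of type $E_7$.
\end{itemize}
We put
$$
A:=\mathbb C[x,y,z,w]/(w^2-g),\qquad S:=\Proj A\subset\mathbb P(1,1,r,2r).
$$
The hypersurface $\Spec A$ is normal. It is smooth away from the origin if $r\geq2$.

Let $\mathbb F_r\to\mathbb P(1,1,r)$ be the contraction of the negative section $\sigma$ of the Hirzebruch surface to $(0:0:1)$, and let $\phi$ be a fiber of its ruling. The curve $(g=0)$ belongs to $|4(\sigma+r\phi)|$ and misses $\sigma$. Let $B\to\mathbb F_r$ be the double cover branched along it. The inverse image of $\sigma$ consists of two disjoint curves $P_0,P_1$. They lie in the smooth locus of $B$ and have self-intersection number $-r$. Contracting them gives $S$.

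The ruling induces an elliptic fibration $(x:y)\colon B\to\mathbb P^1$ with sections $P_0$ and $P_1$. We write $f$ for a fiber. The ramification formula gives
\begin{equation}\label{eqK}
K_B\sim(r-2)f.
\end{equation}
The surface $B$ is smooth if $r\geq2$. If $r=1$, then it has one singular point, a Du Val point of type $E_7$.

\begin{lem}\label{lem3.1}
The surface $B$ has the following properties.
\begin{itemize}
\item[(i)] Every fiber of $B\to\mathbb P^1$ is irreducible and reduced.
\item[(ii)] The classes $P_0,P_1,f$ are numerically independent and form a basis of $\Cl(B)_{\mathbb Q}$.
\item[(iii)] There is an isomorphism of graded rings
$$
\bigoplus_{k\in\mathbb Z}H^0\bigl(B\setminus(P_0\cup P_1),kf\bigr)\simeq A.
$$
\end{itemize}
\end{lem}

\begin{proof}
For (i), we must check that $g(x_0,y_0,z)$ is not a square for any $(x_0:y_0)\in\mathbb P^1$. The squares have codimension two among monic quartics. This settles the case $r\geq2$, since $g$ is general. If $r=1$, then a line through $(0:0:1)$ meets the linear component of $(g=0)$ in one point. Its intersection multiplicity with $(g=0)$ at that point is three if the point is the cusp, and one otherwise.

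For (ii), we first show that $\rho(S)=1$. If $r=1$, then $S$ is a del Pezzo surface of degree two with one $E_7$ point, so $\rho(S)=8-7=1$. Assume that $r\geq2$. After completing the square, a very general surface of degree $4r$ in $\mathbb P(1,1,r,2r)$ has the form $w^2=g$. We apply Theorem \ref{thm2.4} with $\beta=4r$ and $\beta_0=3r+2$. A monomial $x^ay^bz^cw^d$ of degree $5r-2$ satisfies $a+b\equiv r-2\pmod r$, and hence $a+b\geq r-2$. It is therefore divisible by a monomial of degree $r-2$. So the required multiplication map is already surjective in the polynomial ring, and $\rho(S)=1$.

Both $S$ and $B$ have quotient singularities, so they are $\mathbb Q$-factorial and $\rho(B)=3$. By the Kawamata--Viehweg vanishing theorem,
$$
H^1(B,\mathcal O_B)=H^1(\mathbb F_r,\mathcal O_{\mathbb F_r})\oplus H^1(\mathbb F_r,-2(\sigma+r\phi))=0.
$$
Thus $\Cl(B)_{\mathbb Q}$ has dimension three. The intersection matrix of $P_0,P_1,f$ has determinant $2r$, which proves (ii).

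For (iii), note that $\Spec A\setminus(x=y=0)$ is the $\mathbb G_m$-bundle over $B\setminus(P_0\cup P_1)$ pulled back from $\mathbb A^2\setminus\{0\}\to\mathbb P^1$. The left-hand side of (iii) is its ring of regular functions. This ring is $A$, since $A$ is normal and $(x=y=0)$ has codimension two.
\end{proof}

Take $P_0$ as the origin of the generic fiber, and let $\tau$ be the translation by $P_1$.

\begin{lem}\label{lem3.2}
The map $\tau$ is an automorphism of $B$. The sections $P_n:=\tau^n(P_0)$, $n\in\mathbb Z$, lie in the smooth locus of $B$ and satisfy $P_n^2=-r$ and $P_n\cap P_{n+1}=\emptyset$. Moreover,
\begin{equation}\label{eqP}
P_n\sim(1-n)P_0+nP_1+rn(n-1)f,\qquad P_m\cdot P_n=r\bigl((m-n)^2-1\bigr).
\end{equation}
\end{lem}

\begin{proof}
The minimal resolution $\widetilde B$ of $B$ is crepant, so it is a relatively minimal elliptic surface by \eqref{eqK}. Hence $\tau$ is an automorphism of $\widetilde B$. By Lemma \ref{lem3.1} (i), each fiber of $\widetilde B\to\mathbb P^1$ has exactly one component that is not contracted in $B$. It is the component that meets $P_0$, and also the one that meets $P_1=\tau(P_0)$. So $\tau$ preserves it, and $\tau$ descends to an automorphism of $B$. The next assertions follow from the case $n=0$.

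The divisor $P_{n+1}-2P_n+P_{n-1}$ is principal on the generic fiber. By Lemma \ref{lem3.1} (i), it is linearly equivalent to an integral multiple of $f$. Intersecting with $P_n$ shows that this multiple is $2rf$. This recursion gives the first formula of \eqref{eqP}. That formula gives $P_0\cdot P_n=r(n^2-1)$, and we obtain the second by applying powers of $\tau$.
\end{proof}

We polarize $B$ by
$$
L:=P_0+P_1+(r+1)f.
$$
It is the pull-back of the very ample divisor $\sigma+(r+1)\phi$, so it is ample and basepoint-free. For $n\in\mathbb Z$, we put
$$
l_n:=2rn(n-1)+1,\qquad k_n:=r(2n^2+1)+1.
$$
These are positive integers prime to $r$.

\begin{lem}\label{lem3.3}
For every $n\in\mathbb Z$, we have $L\cdot P_n=l_n$ and
\begin{equation}\label{eqL}
L\sim k_nf+(2n+1)P_n-(2n-1)P_{n+1}.
\end{equation}
The divisor $N_n:=rL+l_nP_n$ is semi-ample, and $N_n\cdot P_n=0$.
\end{lem}

\begin{proof}
The intersection numbers and \eqref{eqL} follow by substitution from \eqref{eqP}. Put $h_n:=P_n+P_{n+1}+rf$. The divisor $h_0$ is the pull-back of $\sigma+r\phi$, and $h_n=\tau^n(h_0)$. So every $h_n$ is basepoint-free. It suffices to show that
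$$
4N_n\sim_{\mathbb Q}l_{n+1}h_{n-1}+l_{n-1}h_n.
$$
Both sides have intersection numbers $4rl_{n-1}$, $0$, and $4rl_{n+1}$ with $P_{n-1}$, $P_n$, and $P_{n+1}$, respectively. These three curves have a nondegenerate intersection matrix by \eqref{eqP}. We conclude by Lemma \ref{lem3.1} (ii).
\end{proof}

\section{Small modifications of the cone}\label{sec4}

We consider
$$
Z:=\Spec\bigoplus_{k\geq0}H^0(B,kL),\qquad
\pi\colon Y:=\Spec_B\bigoplus_{k\geq0}\mathcal O_B(kL)\to B.
$$
The natural projective morphism $Y\to Z$ contracts the zero section $B_0$ to the vertex $o\in Z$ and is an isomorphism elsewhere. We have
\begin{equation}\label{eqY}
B_0\sim-\pi^*L,\qquad K_Y+B_0\sim\pi^*K_B.
\end{equation}
A homogeneous rational function of degree $k$ has order $k$ along $B_0$.

Let $D_n\subset Z$ be the cone over $P_n$, and let $F\subset Z$ be the cone over a smooth fiber $f$. Since $Z\setminus\{o\}$ is the $\mathbb G_m$-bundle associated to $L$, we have $\Cl(Z)=\Cl(B)/\mathbb ZL$. By \eqref{eqL},
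\begin{equation}\label{eqF}
k_nF\sim(2n-1)D_{n+1}-(2n+1)D_n.
\end{equation}
The classes $P_n,P_{n+1},f$ form a basis of $\Cl(B)_{\mathbb Q}$. Hence $D_n,D_{n+1}$ form a basis of $\Cl(Z)_{\mathbb Q}$ for every $n$.

\begin{prop}\label{prop4.1}
For every $n\in\mathbb Z$, there is a projective birational morphism $Z_n\to Z$ from a normal $\mathbb Q$-factorial threefold with the following properties.
\begin{itemize}
\item[(i)] It is an isomorphism over $Z\setminus\{o\}$. The fiber over $o$ is the union of two irreducible curves $C_n^-$ and $C_n^+$.
\item[(ii)] The divisors $D_n$ and $D_{n+1}$ are semi-ample on $Z_n$, and
$$
D_n\cdot C_n^->0,\qquad D_{n+1}\cdot C_n^+>0,\qquad D_n\cdot C_n^+=D_{n+1}\cdot C_n^-=0.
$$
\item[(iii)] The open set $U_n:=Z_n\setminus(D_n\cup D_{n+1})$ is isomorphic to
$$
\Spec\bigoplus_{k\geq0}A_{kk_n}=(\Spec A)/\mu_{k_n}.
$$
Its vertex $p_n$ is the center of $B_0$ on $Z_n$. The map $\Spec A\to U_n$ is \'etale away from the origin.
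\item[(iv)] The fiber over $o$ has exactly two points $q_n,q_{n+1}$ outside $U_n$. Analytically, $q_j\in Z_n$ is a cyclic quotient singularity of type $\frac1{l_j}(1,1,-r)$.
\end{itemize}
\end{prop}

\begin{proof}
Throughout the proof, $\{j,j'\}=\{n,n+1\}$.

\begin{step}[A weighted blow-up]\label{step1}
Put $T_j:=\pi^*P_j$. The divisors $T_j$ and $B_0$ meet transversally along a copy of $P_j$ in the smooth locus of $Y$. Also, $T_n\cap T_{n+1}=\emptyset$. Let $\beta\colon W\to Y$ be the weighted blow-up of the two curves $T_j\cap B_0$, with weight $r$ for $T_j$ and weight $l_j$ for $B_0$. Let $E_j$ be the exceptional divisors, and denote strict transforms by a prime. Then
$$
\beta^*T_j=T'_j+rE_j,\qquad \beta^*B_0=B'_0+l_nE_n+l_{n+1}E_{n+1}.
$$
Analytically locally over $P_j$, the map $\beta$ is the product of a curve with a weighted blow-up of $\mathbb A^2$. In particular, all the divisors above are $\mathbb Q$-Cartier. The map $E_j\to P_j$ is a $\mathbb P^1$-bundle with disjoint sections $s_j:=T'_j\cap E_j$ and $B'_0\cap E_j$. The divisor $T'_j$ is disjoint from $B'_0\cup E_{j'}$.

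By \eqref{eqY}, we have $l_jT_j\sim\pi^*N_j+rB_0$. When we pull this relation back to $W$, the coefficients of $E_j$ cancel. We get
\begin{equation}\label{eqT}
l_jT'_j\sim\beta^*\pi^*N_j+r(B'_0+l_{j'}E_{j'}).
\end{equation}
Since $N_j$ is semi-ample, the stable base locus of $T'_j$ lies in $T'_j\cap(B'_0\cup E_{j'})=\emptyset$. So $T'_j$ is semi-ample. Also, \eqref{eqT} gives $l_jT'_j\cdot s_j=N_j\cdot P_j=0$. The restriction $T'_j|_{E_j}$ is a positive multiple of $s_j$, so $s_j^2=0$ on $E_j$. Therefore $E_j\simeq\mathbb P^1\times\mathbb P^1$, and $s_j$ is a fiber of the second ruling.
\end{step}

\begin{step}[The contraction]\label{step2}
Let $\gamma\colon W\to Z_n$ be the contraction over $Z$ defined by $T'_n+T'_{n+1}$. The fiber of $W\to Z$ over $o$ is $B'_0\cup E_n\cup E_{n+1}$. By Step \ref{step1}, the map $\gamma$ contracts $B'_0$ to a point $p_n$ and contracts each $E_j$ along its second ruling. We put
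$$
C_n^-:=\gamma(E_n),\qquad C_n^+:=\gamma(E_{n+1}),\qquad q_j:=\gamma(s_j).
$$
Each $T'_j$ is semi-ample and has degree zero on every curve contracted by $\gamma$. Hence $D_j=\gamma_*T'_j$ is $\mathbb Q$-Cartier and semi-ample, and $\gamma^*D_j=T'_j$. The divisor $T'_j$ is positive on the fibers of $E_j\to P_j$ and misses $E_{j'}$. This proves (i) and (ii).

As $Z_n\to Z$ is small, $D_n$ and $D_{n+1}$ span $\Cl(Z_n)_{\mathbb Q}$. So $Z_n$ is $\mathbb Q$-factorial. Since $\gamma^{-1}(D_j)=T'_j$, we also see that $p_n\in U_n$ and that $D_j$ meets the fiber over $o$ exactly in $q_j$.
\end{step}

\begin{step}[The chart at $p_n$]\label{step3}
The divisor $D_n+D_{n+1}$ is ample over the affine variety $Z$. Thus $U_n$ is affine. Removing the codimension two set $C_n^-\cup C_n^+$ from $U_n$ leaves the $\mathbb G_m$-bundle associated to $L$ over $B^\circ:=B\setminus(P_n\cup P_{n+1})$. On $B^\circ$, we have $L\sim k_nf$ by \eqref{eqL}. The automorphism $\tau^n$ identifies $B\setminus(P_0\cup P_1)$ with $B^\circ$ over $\mathbb P^1$. By normality and Lemma \ref{lem3.1} (iii),
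$$
H^0(U_n,\mathcal O_{U_n})=\bigoplus_{k\in\mathbb Z}H^0(B^\circ,kL)\simeq\bigoplus_{k\geq0}A_{kk_n}.
$$
Functions of positive degree vanish along $B'_0$, so $p_n$ is the vertex.

A point of $\Spec A$ with $(x,y)\neq(0,0)$ has trivial stabilizer in $\mathbb G_m$. Any other point except the origin satisfies $w^2=z^4\neq0$, and its stabilizer is $\mu_r$. Since $k_n$ is prime to $r$, the group $\mu_{k_n}$ acts freely away from the origin. This proves (iii).
\end{step}

\begin{step}[The points $q_j$]\label{step4}
By Grauert \cite{grauert}, the analytic germ of $B$ along the smooth rational curve $P_j$ is isomorphic to the germ of the total space of $\mathcal O_{\mathbb P^1}(-r)$ along its zero section. A line bundle on this germ is determined by its degree, because $P_j$ contracts to a rational singularity. Hence, along $T_j\cap B_0$, we may identify $Y$ with the total space of $\mathcal O_{\mathbb P^1}(-r)\oplus\mathcal O_{\mathbb P^1}(-l_j)$.

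This is the smooth toric threefold with maximal cones $\langle u_i,e_T,e_B\rangle$, $i=1,2$, where $e_T$ and $e_B$ correspond to $T_j$ and $B_0$, and
$$
u_1+u_2=re_T+l_je_B=:v.
$$
The weighted blow-up $\beta$ inserts the ray through $v$, and $s_j$ corresponds to $\langle v,e_T\rangle$. The cones $\langle u_1,v,e_T\rangle$ and $\langle u_2,v,e_T\rangle$ subdivide $\langle u_1,u_2,e_T\rangle$. Near $s_j$, the resulting toric morphism contracts exactly the curves of the second ruling of $E_j$. So it has the same fibers as $\gamma$ there. Since both targets are normal, the germ of $Z_n$ at $q_j$ is the toric germ of $\langle u_1,u_2,e_T\rangle$. The lattice is generated by $u_1,u_2,e_T$ and
$$
e_B=\frac1{l_j}(u_1+u_2-re_T).
$$
This proves (iv).\qedhere
\end{step}
\end{proof}

\begin{rem}\label{rem4.2}
Step \ref{step3} gives two further facts. First, the inverse image of $C_n^-\cup C_n^+$ in $\Spec A$ is $(x=y=0)$. Second, if the fiber $f$ is defined by a linear form $\ell(x,y)$, then $k_nF$ is the divisor of $\ell^{k_n}$ on $U_n$. This function has degree one in the grading of the cone. Hence the pull-back of $F$ from $Z_n$ has coefficient $1/k_n$ along $B_0$.
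\end{rem}

By Proposition \ref{prop4.1}, the nef cone of $Z_n$ over $Z$ is spanned by $D_n$ and $D_{n+1}$. These cones fit together as follows.

\begin{lem}\label{lem4.3}
The union of the cones $\mathbb R_{\geq0}D_n+\mathbb R_{\geq0}D_{n+1}$, $n\in\mathbb Z$, is the complement of $\mathbb R_{>0}F$ in the plane $\Cl(Z)_{\mathbb R}$.
\end{lem}

\begin{proof}
We have $D_0+D_1\sim-(r+1)F$. Put $e:=D_1-D_0$ and $s:=n-\frac12$. Then \eqref{eqP} gives
$$
D_n\sim_{\mathbb Q}se+\Bigl(rs^2-\frac{3r+2}{4}\Bigr)F.
$$
For $n\geq1$, the slope $rs-(3r+2)/(4s)$ increases strictly to infinity. The classes with $n\leq0$ are the images of these under $e\mapsto-e$. Finally, the cone spanned by $D_0$ and $D_1$ contains $-F$ in its interior.
\end{proof}

\section{Flips and discrepancies}\label{sec5}

\begin{prop}\label{prop5.1}
On $Z_n$, the number $F\cdot C_n^-$ is negative for $n\geq0$ and positive for $n<0$. The number $F\cdot C_n^+$ is negative for $n\leq0$ and positive for $n>0$. There are small contractions
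$$
Z_n\longrightarrow Z(D_{n+1})\longleftarrow Z_{n+1}
$$
whose exceptional loci are $C_n^-$ and $C_{n+1}^+$. The map $Z_n\dashrightarrow Z_{n+1}$ is an $F$-flip for $n\geq0$, and $Z_n\dashrightarrow Z_{n-1}$ is an $F$-flip for $n\leq0$.
\end{prop}

\begin{proof}
By \eqref{eqF} and Proposition \ref{prop4.1} (ii),
$$
k_nF\cdot C_n^-=-(2n+1)D_n\cdot C_n^-,\qquad k_nF\cdot C_n^+=(2n-1)D_{n+1}\cdot C_n^+.
$$
This gives the signs. The divisor $D_{n+1}$ is semi-ample on both $Z_n$ and $Z_{n+1}$. It contracts exactly $C_n^-$ on the first and exactly $C_{n+1}^+$ on the second. By Remark \ref{rem2.3}, both contractions have target $Z(D_{n+1})$. Each contracts one irreducible curve, so each has relative Picard number one. The last assertion follows from the signs.
\end{proof}

Let $f_1,f_2$ be distinct smooth fibers of $B\to\mathbb P^1$, and let $F_1,F_2$ be the cones over them. For a rational number $b$ with $0\leq b<1$, we put
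$$
\Delta:=b(F_1+F_2),\qquad \delta:=r-2+2b.
$$

\begin{prop}\label{prop5.2}
The following hold for every $n\in\mathbb Z$.
\begin{itemize}
\item[(i)] We have $K_{Z_n}\sim(r-2)F$ and $K_{Z_n}+\Delta\sim_{\mathbb Q}\delta F$.
\item[(ii)] The pair $(Z_n,\Delta)$ is klt outside $p_n$.
\item[(iii)] We have $a(B_0,Z_n,\Delta)=-1-\delta/k_n$.
\item[(iv)] If $\delta=0$, then $(Z_n,\Delta)$ is lc, and $B_0$ is the only divisor with discrepancy $-1$.
\item[(v)] If $r=1$, then $Z_n$ is klt.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eqK} and \eqref{eqY}, there is a rational $3$-form $\theta$ whose divisor on $Y$ is $-B_0+(r-2)\pi^*f_1$. Its divisor on $Z_n$ is $(r-2)F_1$. This gives (i). By Remark \ref{rem4.2}, the pull-back of $(r-2)F_1+\Delta$ has coefficient $\delta/k_n$ along $B_0$. Since $\ord_{B_0}\theta=-1$, we obtain (iii).

We prove (ii). The pair $(B,b(f_1+f_2))$ is klt, so $(Z_n,\Delta)$ is klt over $Z\setminus\{o\}$. Next, take a point of $C_n^-\cup C_n^+$ in $U_n\setminus\{p_n\}$. We may pass to the \'etale cover $\Spec A\setminus\{0\}$. There the point satisfies $x=y=0$ and $w\neq0$, so $x,y,z$ are local coordinates. The divisors $F_1,F_2$ are defined by independent linear forms in $x,y$. Since $b<1$, the pair is klt at this point.

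It remains to consider $q_j$. Over a neighborhood of $q_j$, we can write
$$
\gamma^*(K_{Z_n}+\Delta)=K_W+b\,\beta^*\pi^*(f_1+f_2)+cE_j.
$$
We have $c<1$, because the pair is klt at the generic point of $\gamma(E_j)$. A local coordinate on $\mathbb P^1$, together with local equations of $T_j$ and $B_0$, gives coordinates on $Y$ at each point of $T_j\cap B_0$. Therefore, at each point of $s_j$, the variety $W$ is analytically a simplicial toric variety, and $E_j+\beta^*\pi^*(f_1+f_2)$ is part of its reduced toric boundary. Since $b,c<1$, the pair on $W$ is sub klt there. This proves (ii).

Assume that $\delta=0$. Then $K_Y+B_0+b\pi^*(f_1+f_2)\sim_{\mathbb Q}0$, and its push-forward under the birational contraction $Y\dashrightarrow Z_n$ is $K_{Z_n}+\Delta$. So the two pairs have the same discrepancies. The pair on $Y$ is locally the product of the klt pair $(B,b(f_1+f_2))$ with $(\mathbb A^1,\{0\})$. Hence it is purely log terminal, and (iv) follows.

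Finally, let $r=1$. By (iv) with $b=\frac12$, every divisor other than $B_0$ has discrepancy greater than $-1$ with respect to $Z_n$. The same is true of $B_0$, by (iii) with $b=0$. This gives (v).
\end{proof}

Thus, whenever $\delta>0$, the sequence $Z_0\dashrightarrow Z_1\dashrightarrow\cdots$ is an infinite sequence of $(K+\Delta)$-flips over $Z$, and the non-lc locus of $(Z_n,\Delta)$ is supported at the single point $p_n$.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Take $r=2$. Then $B$ is smooth, $K_B\sim0$, and $H^1(B,\mathcal O_B)=0$. So $B$ is a K3 surface. By Proposition \ref{prop5.2} with $b=0$, every $Z_n$ is lc and $K_{Z_n}\sim0$. Hence the $F$-flips of Proposition \ref{prop5.1} are $F$-flops. By Proposition \ref{prop4.1}, the variety $Z_n$ is smooth outside $p_n,q_n,q_{n+1}$. The point $p_n$ is not klt, and the orders $l_n,l_{n+1}$ of the quotient singularities determine $n\geq0$. So the $Z_n$ are pairwise non-isomorphic.
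\end{proof}

The missing ray in Lemma \ref{lem4.3} also has a model.

\begin{lem}\label{lem5.3}
The variety $Z_\infty:=Z(F)$ exists, the morphism $Z_\infty\to Z$ is small, and $(Z_\infty,\Delta)$ is lc.
\end{lem}

\begin{proof}
The basepoint-free divisor $\pi^*f$ defines a contraction of $Y$ over $Z$. It contracts $B_0$ to a curve along the elliptic fibration. Its target is small over $Z$, and $F$ is relatively ample on it. So the target is $Z(F)$. Since
$$
K_Y+B_0+b\pi^*(f_1+f_2)\sim_{\mathbb Q}\delta\pi^*f,
$$
the lc pair on the left is the crepant pull-back of $(Z_\infty,\Delta)$.
\end{proof}

\section{Projective examples}\label{sec6}

The projective cone over $B$ is covered by rational curves. We remove the unwanted negative curves by taking a double cover, and we then resolve one of the two vertices.

Let $\overline Y=\mathbb P_B(\mathcal O_B\oplus\mathcal O_B(L))$ be the compactification of $Y$ by a section $B_\infty$. Then
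\begin{equation}\label{eqYbar}
B_\infty\sim B_0+\pi^*L,\qquad K_{\overline Y}+B_0+B_\infty\sim\pi^*K_B.
\end{equation}
The basepoint-free divisor $B_\infty$ defines the contraction $\overline Y\to\overline Z$ of $B_0$, where $\overline Z\supset Z$ is the projective cone. It descends to an ample basepoint-free Cartier divisor $\overline H$ on $\overline Z$.

Let $Z'\to\overline Z$ be the double cover branched along a general member of $|6\overline H|$. It is \'etale over the vertex. We denote the two points over the vertex by $o$ and $o'$. The morphism $Y':=\overline Y\times_{\overline Z}Z'\to Z'$ has two exceptional divisors, both isomorphic to $B$. We call them $B_0$ and $B_1$, where $B_0$ lies over $o$ and $B_1$ lies over $o'$. Let
$$
Y'\longrightarrow V\longrightarrow Z'
$$
be the factorization in which the first map contracts $B_0$ and the second contracts $B_1$. The divisor $-B_1$ is ample over $Z'$, so $V$ is projective. A neighborhood of $o$ in $V$ is \'etale over $Z$.

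There is a natural morphism $\lambda\colon Y'\to B$, and $V\setminus\{o\}=Y'\setminus B_0$. From now on, $D_n$, $F$, and $F_i$ also denote the push-forwards to $V$ of $\lambda^*P_n$, $\lambda^*f$, and $\lambda^*f_i$. They are Cartier outside $o$. Near $o$, they are the pull-backs of the divisors with the same names on $Z$. We again put $\Delta=b(F_1+F_2)$. We write $H$ for the pull-back of $\overline H$ to $V$.

\begin{lem}\label{lem6.1}
The threefold $V$ has the following properties.
\begin{itemize}
\item[(i)] For every $n$, the space $\Cl(V)_{\mathbb Q}$ is spanned by $D_n$, $D_{n+1}$, and the Cartier divisors $H$ and $B_1$.
\item[(ii)] The pair $(V,\Delta)$ is klt outside $o$. If $r\geq2$, then $V\setminus\{o\}$ is smooth.
\item[(iii)] The divisor $G:=2H-B_1$ is ample, and $K_V+\Delta\sim_{\mathbb Q}\delta F+G$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be the normal projective cone over $(\overline Z,3\overline H)$. It has dimension four, and $\mathcal O_M(1)$ is ample and basepoint-free. By completing the square, we may regard $Z'$ as a general member of $|\mathcal O_M(2)|$. The complement of the vertex in $M$ is a line bundle over $\overline Z$, and the complement of the vertex in $\overline Z$ is a line bundle over $B$. By Theorem \ref{thm2.5}, pull-back gives
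$$
\Cl(B)\simeq\Cl(\overline Z)\simeq\Cl(M)\simeq\Cl(Z').
$$
The classes $P_n,P_{n+1},L$ span $\Cl(B)_{\mathbb Q}$ by \eqref{eqL}, and $L$ corresponds to $\overline H$. This proves (i).

The pair $(\overline Y,b\pi^*(f_1+f_2))$ is klt. It remains klt after adding one half of the branch divisor, which is general in a basepoint-free linear system. Hence $(Y',b\lambda^*(f_1+f_2))$ is klt by \cite[Proposition 5.20]{kollar-mori}. If $r\geq2$, then $\overline Y$ and the branch divisor are smooth, and so is $Y'$. This proves (ii).

By \eqref{eqYbar} and the ramification formula, we have
$$
K_{Y'}\sim\lambda^*K_B+2H-B_0-B_1.
$$
Pushing forward to $V$ gives the relation in (iii). The pull-back of $H-B_1$ to $Y'$ is linearly equivalent to $B_0+\lambda^*L$. It is trivial on $B_0$ and non-negative on every curve not contained in $B_0$. So $H-B_1$ is nef. It is also ample over $Z'$, so $(H-B_1)+cH$ is ample for $c\gg0$. The divisor $G$ is a convex combination, with positive coefficients, of this ample divisor and the nef divisor $H-B_1$. Hence $G$ is ample.
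\end{proof}

We put
$$
X_n:=V(D_n+D_{n+1}),\qquad X_\infty:=V(F).
$$
These varieties, and the varieties $V(D_n)$, exist by Remark \ref{rem2.3}. Indeed, the divisors involved are Cartier outside $o$, and near $o$ their algebras are \'etale pull-backs of finitely generated algebras on $Z$. The morphisms $X_n\to V$ and $X_\infty\to V$ are projective and are isomorphisms outside $o$. Near $o$, they are the \'etale pull-backs of $Z_n\to Z$ and $Z_\infty\to Z$. We keep the notation $C_n^\pm$, $p_n$, and $q_j$ on $X_n$. By Lemma \ref{lem6.1} (i), every $X_n$ is $\mathbb Q$-factorial.

The following theorem contains both of our remaining results.

\begin{thm}\label{thm6.2}
Assume that $\delta=r-2+2b>0$.
\begin{itemize}
\item[(i)] The pair $(X_n,\Delta)$ is klt outside $p_n$ and is not lc at $p_n$.
\item[(ii)] The divisor $K_{X_n}+\Delta$ is big. The pair $(X_\infty,\Delta)$ is lc, and $K_{X_\infty}+\Delta$ is ample.
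\item[(iii)] The pair $(X_0,\Delta)$ has exactly two minimal model programs. They are the infinite sequences of flips
$$
X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots,\qquad
X_0\dashrightarrow X_{-1}\dashrightarrow X_{-2}\dashrightarrow\cdots.
$$
\item[(iv)] The pair $(X_0,\Delta)$ has no $\mathbb Q$-factorial minimal model.
\end{itemize}
\end{thm}

\begin{proof}
Statement (i) follows from Proposition \ref{prop5.2} and Lemma \ref{lem6.1} (ii).

On each $X_n$ and on $X_\infty$, we have
\begin{equation}\label{eqglobal}
K+\Delta\sim_{\mathbb Q}\delta F+G,
\end{equation}
where $G$ is pulled back from an ample divisor on $V$. So $K+\Delta$ is big. Since $F_1$ and $F_2$ are disjoint on $V\setminus\{o\}$, the divisor $F$ is non-negative on every curve that does not lie over $o$. On $X_\infty$, it is also ample over $V$, and hence nef. As in the proof of Lemma \ref{lem6.1} (iii), it follows that $\delta F+G$ is ample on $X_\infty$. The pair $(X_\infty,\Delta)$ is lc by Lemmas \ref{lem5.3} and \ref{lem6.1} (ii). This proves (ii).

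By \eqref{eqglobal}, the divisor $K_{X_n}+\Delta$ is positive on every irreducible curve other than $C_n^\pm$. Therefore
$$
\overline{NE}(X_n)=\overline{NE}(X_n)_{K_{X_n}+\Delta\geq0}+\mathbb R_{\geq0}[C_n^-]+\mathbb R_{\geq0}[C_n^+].
$$
The two rays on the right are distinct and extremal. Their contractions are $X_n\to V(D_{n+1})$ and $X_n\to V(D_n)$. On $C_n^\pm$, the divisor $K_{X_n}+\Delta$ has the same degree as $\delta F$. We now apply Proposition \ref{prop5.1}. If $n>0$, then the only negative extremal ray is that of $C_n^-$, and its flip is $X_{n+1}$. If $n<0$, then the only one is that of $C_n^+$, and its flip is $X_{n-1}$. If $n=0$, then both rays are negative, and their flips are $X_1$ and $X_{-1}$. This proves (iii).

Suppose that $X_0\dashrightarrow X'$ is a $\mathbb Q$-factorial minimal model. By the negativity lemma, every divisor that it contracts lies in the stable base locus of $K_{X_0}+\Delta$. By \eqref{eqglobal}, this locus is contained in $C_0^-\cup C_0^+$. Hence $X_0\dashrightarrow X'$ is small, and so is $X'\dashrightarrow X_\infty$. The divisor $K+\Delta$ is nef on $X'$ and ample on $X_\infty$. By the negativity lemma again, its two pull-backs to a common resolution agree. So $X'\dashrightarrow X_\infty$ is a morphism, and we obtain a small projective morphism $X'\to V$.

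By Lemma \ref{lem6.1} (i), the quotient of $\Cl(V)_{\mathbb Q}$ by the span of $H$ and $B_1$ is identified with $\Cl(Z)_{\mathbb Q}$. Since $X'$ is $\mathbb Q$-factorial, the classes that are ample on $X'$ over $V$ form a nonempty open cone in this plane. By Lemma \ref{lem4.3}, this cone contains $cD_n+c'D_{n+1}$ for some $n$ and some positive rational numbers $c,c'$. This divisor is also ample on $X_n$ over $V$. By Remark \ref{rem2.3}, we get $X'\simeq X_n$ over $V$. But $K_{X_n}+\Delta$ is not nef. This contradiction proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Take $r=3$ and $b=0$, so that $\Delta=0$ and $\delta=1$. By Proposition \ref{prop4.1} and Lemma \ref{lem6.1} (ii), the variety $X_n$ is smooth outside $p_n,q_n,q_{n+1}$, and $q_j$ has type $\frac1{l_j}(1,1,-3)$. Since $l_0=l_1=1$, the point $p_0$ is the only singular point of $X_0$.

The varieties $X_0$ and $X_\infty$ are isomorphic in codimension one, so they have the same canonical ring. By Theorem \ref{thm6.2} (ii), this ring is finitely generated, and its $\Proj$ is the lc variety $X_\infty$. The remaining assertions are contained in Theorem \ref{thm6.2}. Since $k_n=6n^2+4$, Propositions \ref{prop4.1} and \ref{prop5.2} also give Remark \ref{rem1.2}.
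\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Take $r=1$ and $\Theta=\frac12(F_1+F_2)$. By Proposition \ref{prop5.2} (iv), (v) and Lemma \ref{lem6.1} (ii), every $X_n$ is klt and every $(X_n,\Theta)$ is lc. For $1<t<2$, put $b=t/2$. Then $\Delta=t\Theta$ and $\delta=t-1>0$, so Theorem \ref{thm6.2} applies.
\end{proof}

We end by comparing the examples with the results of \cite{fujino-sub}.

\begin{rem}\label{rem6.3}
A fiber of $E_n\to P_n$ maps onto the flipping curve $C_n^-$ and meets $B'_0$ in one point. Hence $C_n^-\setminus\{p_n\}$ is the image of a morphism from $\mathbb A^1$. So each flip in our sequences is the flip of an affine line in the klt locus, of the kind produced by \cite[Corollary 7.3]{fujino-sub}. The cone theorem, the contraction theorem, the existence of flips, and the finite generation of the log canonical ring hold at every stage, and still the program does not terminate.
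\end{rem}

\end{document}
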